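\documentclass[a4paper,12pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\xX}{\mathcal{X}}
\newcommand{\dd}{\,{\rm d}}

\begin{document}

\title{A short proof of decay for the stochastic linear Schr\"odinger equation in $d\geq 3$ with small multiplicative noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the dispersive estimate of Fan and Xu for the linear Schr\"odinger equation with a small multiplicative noise in dimension $d\geq3$. We measure the solution at each time by the decay of its subsequent free evolution. The Duhamel operator is a contraction in the resulting norm, by one estimate that covers all times and all dimensions $d\geq 3$.
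\end{abstract}

\section{Introduction}

\subsection{Statement of the result}

Fix $d\geq3$, a real-valued $V\in\sS(\RR^d)$, and a standard Brownian motion $B$ on a filtered probability space $\Omega$. For $\delta>0$, we study the It\^o equation
\begin{equation}\label{eq:main}
i\partial_t\Psi+\Delta\Psi=\delta V\Psi\dot B-\frac i2\delta^2V^2\Psi,\qquad \Psi(0)=f\in L^2(\RR^d).
\end{equation}
Write $L^\rho_\omega L^q_x=L^\rho(\Omega,L^q(\RR^d))$. We prove the following result of Fan and Xu \cite[Theorem~1.1]{FX}.

\begin{thm}\label{th:main}
Let $\rho\in[1,\infty)$, $q\in[2,\infty)$ and $\frac1p+\frac1q=1$. There is $\delta_0>0$ such that, whenever $\delta<\delta_0$, the solution of \eqref{eq:main} satisfies
\begin{equation}\label{eq:decay}
\|\Psi(t)\|_{L^\rho_\omega L^q_x}\leq 2\,t^{-d(\frac12-\frac1q)}\|f\|_{L^p_x}
\end{equation}
for every $t>0$ and every $f\in L^2\cap L^p$, in particular for every $f\in\sS(\RR^d)$.
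\end{thm}

\begin{rem}
The proof gives $\delta_0=c\,\big(\|V\|_{L^1}+\|\widehat V\|_{L^1}\big)^{-1}$, where $c>0$ depends only on $\max\{\rho,q\}$.
\end{rem}

\subsection{Background and motivation}

For $m\in[2,\infty]$ with dual exponent $m'$, the free evolution obeys the classical bound
\begin{equation}\label{eq:free}
\|e^{it\Delta}g\|_{L^m_x}\leq t^{-d(\frac12-\frac1m)}\|g\|_{L^{m'}_x},\qquad t>0;
\end{equation}
see \cite{Caz}. Journ\'e, Soffer and Sogge \cite{JSS} extended this decay to Schr\"odinger operators with a potential in $d\geq3$. One of their tools is the boundedness of $e^{it\Delta}Ve^{-it\Delta}$ on every $L^m$, uniformly in $t$, when $\widehat V\in L^1$. For uses of this cancellation with time-dependent potentials, see \cite[Section~5]{RSS} and \cite{SW}.

Fan and Xu adapted the method of \cite{JSS} to \eqref{eq:main}, and deduced scattering in $L^2$ from the decay. Fan, Xu and Zhao \cite{FXZ} later obtained global Strichartz estimates in $d=3$, together with a nonlinear theory. They refer to \cite{FX} for \eqref{eq:decay}, and we know of no other proof of it.

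The argument in \cite{FX} is a bootstrap on $\sup_t t^\alpha\|\Psi(t)\|_{L^\rho_\omega L^q_x}$, with $\alpha=d(\frac12-\frac1q)>1$. Inserting \eqref{eq:free} into Duhamel's formula then produces the factor $r^{-\alpha}(t-r)^{-\alpha}$, which is not integrable at either end of $[0,t]$. The singularity at $r=t$ is overcome by expanding the formula to order $d$, and the one at $r=0$ by a separate short-time theory. This calls for bounds on long products of propagators and potentials \cite[Lemmas~3.2 and~3.5]{FX}, and for a term-by-term analysis of multiple integrals over several time regions. The purpose of this note is to show that a different norm makes all these steps unnecessary.

\subsection{Outline of the proof}

We work in $L^m(\Omega\times\RR^d)$ for one large $m$, with $\alpha=d(\frac12-\frac1m)$, and measure a process $\Phi$ by
\begin{equation}\label{eq:norm}
N(\Phi)=\sup_{0<s\leq t<\infty}t^\alpha\big\|e^{i(t-s)\Delta}\Phi(s)\big\|_{L^m(\Omega\times\RR^d)}.
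\end{equation}
This norm controls the Duhamel integrand in two ways. The pair $(s,t)=(r,r)$ gives the usual factor $r^{-\alpha}(t-r)^{-\alpha}$. The pair $(r,t)$, together with the cancellation of \cite{JSS}, gives the factor $t^{-\alpha}$. The smaller of the two is $t^{-\alpha}$ times a function of $r$ that is bounded in $L^1\cap L^\infty$ uniformly in $t$. Hence the Duhamel operator is a contraction for small $\delta$. As in \cite{FX}, the remaining exponents follow by interpolation with mass conservation.

The closest precursor of \eqref{eq:norm} is \cite[Lemma~3.3]{FX}. There, essentially the same two-time quantity is estimated by Gr\"onwall's inequality, with a constant that grows in $s$, and is used for bounded $s$. Our observation is that taking it as the norm closes the estimate globally. Measuring initial data by the weighted decay of their free evolution is also familiar from Cazenave and Weissler \cite{CW}.

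Besides \eqref{eq:free} and basic It\^o calculus, we use two textbook results. The first is the scalar Burkholder inequality \cite[Chapter~IV, \S4]{RY}, and the second is the Riesz--Thorin theorem for mixed norms \cite[Theorems~4.1.2, 5.1.1 and~5.1.2]{BL}.

\begin{prop}[Burkholder]\label{pr:burkholder}
For $m\in[2,\infty)$ there is $b_m\geq1$ such that every progressively measurable, square-integrable, complex-valued $h$ satisfies
\[
\EE\Big|\int_0^sh(r)\dd B_r\Big|^m\leq b_m^m\,\EE\Big(\int_0^s|h(r)|^2\dd r\Big)^{m/2}.
\]
\end{prop}

\begin{prop}[Riesz--Thorin]\label{pr:interpolation}
Let $m\in(2,\infty)$, $\theta\in[0,1]$, $\frac1q=\frac{1-\theta}2+\frac\theta m$ and $p=q'$. Let $T:L^2_x\to L^m_\omega L^2_x$ be linear with norm at most $1$, and suppose that $\|Tf\|_{L^m_\omega L^m_x}\leq M\|f\|_{L^{m'}_x}$ on $L^2\cap L^{m'}$. Then $\|Tf\|_{L^m_\omega L^q_x}\leq M^\theta\|f\|_{L^p_x}$ on $L^2\cap L^p$.
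\end{prop}

\subsection*{Organisation of the article}

Section~\ref{sec:prelim} collects standard facts, with their proofs. Section~\ref{sec:proof} contains the contraction estimate and the proof of Theorem~\ref{th:main}.

\subsection*{Notation}

Given $\rho$ and $q$, we fix
\[
m=\max\{\rho,q,8\},\qquad \alpha=d\Big(\frac12-\frac1m\Big)\geq\frac98 .
\]
The symbol $\|\cdot\|$ without subscript is the norm of $L^m(\Omega\times\RR^d)=L^m_\omega L^m_x$, and may take the value $+\infty$. We normalise the Fourier transform by $V(x)=\int e^{i\xi\cdot x}\widehat V(\xi)\dd\xi$ and put $A=\|V\|_{L^1}+\|\widehat V\|_{L^1}$. Since $\|V\|_{L^\infty}\leq\|\widehat V\|_{L^1}$, every Lebesgue norm of $V$ is at most $A$. We assume $V\neq0$, as otherwise \eqref{eq:decay} is \eqref{eq:free}.

\section{Preliminary bounds}\label{sec:prelim}

We begin with two bounds for multiplication by $V$. The first is the cancellation of \cite{JSS}.

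\begin{lem}\label{le:potential}
For $\tau>0$ and $g\in L^2(\Omega\times\RR^d)$,
\begin{align}
\|e^{i\tau\Delta}Vg\|&\leq A\,\|e^{i\tau\Delta}g\|,\label{eq:cancel}\\
\|e^{i\tau\Delta}Vg\|&\leq A\,\tau^{-\alpha}\|g\|.\label{eq:disperse}
\end{align}
\end{lem}

\begin{proof}
Fourier inversion for $V$ and Galilean invariance give
\[
(e^{i\tau\Delta}Vg)(x)=\int_{\RR^d}\widehat V(\xi)\,e^{i\xi\cdot x-i\tau|\xi|^2}\,(e^{i\tau\Delta}g)(x-2\tau\xi)\dd\xi ,
\]
so \eqref{eq:cancel} follows from Minkowski's inequality. For \eqref{eq:disperse}, combine \eqref{eq:free} with H\"older's inequality $\|Vg\|_{L^{m'}_x}\leq\|V\|_{L^{m/(m-2)}_x}\|g\|_{L^m_x}$ and take the $L^m_\omega$ norm.
\end{proof}

Let $\xX$ be the space of continuous adapted $L^2_x$-valued processes $\Phi$ for which $\EE\|\Phi(s)\|_{L^2_x}^2$ is locally bounded on $[0,\infty)$. For $H\in\xX$, the integral $\int_0^sH\dd B$ may be computed at almost every fixed $x$: this is clear for step processes, and extends by It\^o's isometry. We apply Proposition~\ref{pr:burkholder} at each such $x$, integrate in $x$, and use Minkowski's inequality in $L^{m/2}(\Omega\times\RR^d)$. The result is
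\begin{equation}\label{eq:burkholder}
\Big\|\int_0^sH(r)\dd B_r\Big\|\leq b_m\Big(\int_0^s\|H(r)\|^2\dd r\Big)^{1/2}.
\end{equation}

Set $\Psi_0(s)=e^{is\Delta}f$, and define the Duhamel operator $K:\xX\to\xX$ by
\begin{equation}\label{eq:K}
(K\Phi)(s)=-i\delta\int_0^se^{i(s-r)\Delta}V\Phi(r)\dd B_r-\frac{\delta^2}2\int_0^se^{i(s-r)\Delta}V^2\Phi(r)\dd r .
\end{equation}
The solution of \eqref{eq:main} is the unique $\Psi\in\xX$ with $\Psi=\Psi_0+K\Psi$. Existence and uniqueness are standard because $V$ is bounded \cite[Chapter~7]{DZ}, and $\Psi$ depends linearly on $f$.

\begin{lem}\label{le:series}
For every $t>0$, we have $\|\Psi(t)\|_{L^2_x}=\|f\|_{L^2_x}$ almost surely, and
\[
\Psi(t)=\sum_{n\geq0}(K^n\Psi_0)(t)\qquad\text{in }L^2(\Omega\times\RR^d).
\]
\end{lem}

\begin{proof}
Apply It\^o's formula to $\|e^{-it\Delta}\Psi(t)\|^2_{L^2_x}$. The martingale part vanishes since $V$ is real, and the drift $-\delta^2\|V\Psi\|^2_{L^2_x}$ cancels the It\^o correction. This proves the first claim.

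By It\^o's isometry and Cauchy--Schwarz, there is a constant $C_t$ such that
\[
\EE\|(K\Phi)(s)\|^2_{L^2_x}\leq C_t\int_0^s\EE\|\Phi(r)\|^2_{L^2_x}\dd r,\qquad s\leq t,\quad\Phi\in\xX .
\]
Hence the remainder in $\Psi=\sum_{j<n}K^j\Psi_0+K^n\Psi$ satisfies $\EE\|(K^n\Psi)(t)\|^2_{L^2_x}\leq\frac{(C_tt)^n}{n!}\|f\|^2_{L^2_x}$, which tends to $0$.
\end{proof}

\section{Proof of Theorem~\ref{th:main}}\label{sec:proof}

Recall the norm $N$ from \eqref{eq:norm}. We take $\delta_0=(18b_mA)^{-1}$ and $\delta<\delta_0$.

\subsection{The contraction estimate}

\begin{prop}\label{pr:contraction}
Every $\Phi\in\xX$ satisfies $N(K\Phi)\leq\frac12N(\Phi)$.
\end{prop}

\begin{proof}
By homogeneity we may assume $N(\Phi)\leq1$ and show $N(K\Phi)\leq\frac12$. For $0<r<t$, the definition of $N$ gives
\[
\|e^{i(t-r)\Delta}\Phi(r)\|\leq t^{-\alpha}\qquad\text{and}\qquad\|\Phi(r)\|\leq r^{-\alpha}.
\]
Inserting the first bound into \eqref{eq:cancel} and the second into \eqref{eq:disperse}, we get
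\begin{equation}\label{eq:key}
t^\alpha\|e^{i(t-r)\Delta}V\Phi(r)\|\leq A\,k(r),\qquad k(r):=\min\Big\{1,\Big(\frac{t}{r(t-r)}\Big)^\alpha\Big\}.
\end{equation}
One more application of \eqref{eq:cancel} shows that \eqref{eq:key} also holds with $V^2$ and $A^2$ in place of $V$ and $A$. The function $k$ is symmetric about $t/2$, and $\frac t{t-r}\leq2$ for $r\leq t/2$. Therefore
\begin{equation}\label{eq:k}
\int_0^tk^2\dd r\leq\int_0^tk\dd r\leq2\int_0^\infty\min\{1,(2/r)^\alpha\}\dd r=\frac{4\alpha}{\alpha-1}\leq36 .
\end{equation}

Now let $0<s\leq t$. Applying $e^{i(t-s)\Delta}$ to \eqref{eq:K} turns $e^{i(s-r)\Delta}$ into $e^{i(t-r)\Delta}$ in both integrals. So \eqref{eq:burkholder}, \eqref{eq:key} and \eqref{eq:k} yield
\begin{align*}
t^\alpha\big\|e^{i(t-s)\Delta}(K\Phi)(s)\big\|
&\leq b_m\delta A\Big(\int_0^sk^2\dd r\Big)^{1/2}+\frac{\delta^2A^2}2\int_0^sk\dd r\\
&\leq6b_m\delta A+18\delta^2A^2\leq\frac13+\frac1{18}<\frac12.\qedhere
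\end{align*}
\end{proof}

\subsection{Conclusion}

Let $f\in L^2\cap L^{m'}$. Since $e^{i(t-s)\Delta}\Psi_0(s)=e^{it\Delta}f$, the free estimate \eqref{eq:free} gives $N(\Psi_0)\leq\|f\|_{L^{m'}_x}$. By Proposition~\ref{pr:contraction},
\[
t^\alpha\|(K^n\Psi_0)(t)\|\leq N(K^n\Psi_0)\leq2^{-n}\|f\|_{L^{m'}_x}.
\]
Summing over $n$ with Lemma~\ref{le:series} and Fatou's lemma, we obtain
\begin{equation}\label{eq:diagonal}
\|\Psi(t)\|_{L^m_\omega L^m_x}\leq2\,t^{-\alpha}\|f\|_{L^{m'}_x}.
\end{equation}

By mass conservation, $f\mapsto\Psi(t)$ is also an isometry from $L^2_x$ into $L^m_\omega L^2_x$. Since $2\leq q\leq m$, there is $\theta\in[0,1]$ with $\frac1q=\frac{1-\theta}2+\frac\theta m$, and then $\theta\alpha=d(\frac12-\frac1q)$. Using $\rho\leq m$ and Proposition~\ref{pr:interpolation}, we conclude that
\[
\|\Psi(t)\|_{L^\rho_\omega L^q_x}\leq\|\Psi(t)\|_{L^m_\omega L^q_x}\leq2^\theta\,t^{-d(\frac12-\frac1q)}\|f\|_{L^p_x}
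\]
for all $f\in L^2\cap L^p$ and $t>0$. This proves Theorem~\ref{th:main}.\qed

\end{document}
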